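# Selftrapping beyond fifty percent in flat band lattices with nonlinear disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study flat band excitations of the Lieb, stub and diamond lattices with random Kerr coefficients. For fifty-fifty binary disorder of any strength, part of the fundamental mode stays trapped for all time with probability at least 5/9 on the stub lattice and above 0.525 on the Lieb lattice. The equal-coefficient criterion gives only 1/4 and 1/8. At weak nonlinearity χ, the participation ratio of this mode stays bounded in *every* realization, up to time χ^(−3+ε) on the Lieb lattice and cχ^(−2) ln(1/χ) on the stub lattice. The Lieb bound extends to general flat band states, and for them the exponent 3 is sharp. On the diamond lattice, a mode with unequal coefficients dissolves, and its participation ratio grows linearly in time with an explicit slope.

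## I. Introduction

The discrete nonlinear Schrödinger (DNLS) equation is the standard model of selftrapping in molecular chains and waveguide arrays [2]. In an ordinary chain, trapping of a single-site excitation requires a sufficiently strong nonlinearity. Randomness in the Kerr coefficients does not stop the untrapped part from escaping ballistically [3].

Flat bands localize by interference, without any threshold [4]. Their compact modes remain exact solutions under a uniform Kerr term if all nonzero amplitudes have equal modulus [5]. Shi, Parker, Kevrekidis and Weinstein found a sharp stability criterion for these solutions when the flat band lies at an edge of the spectrum [6]. They left open the effect of radiation on interior flat bands, such as that of the Lieb lattice. Disorder in the linear terms has been studied in Refs. [7–9].

Rivas and Molina [1] introduced binary disorder in the nonlinearity of flat band lattices. They showed that a fundamental mode persists if its sites carry equal coefficients, and observed spreading otherwise. For a mode on $m$ sites, equal coefficients occur with probability $2^{1-m}$. This is fifty percent for the diamond lattice, and less for the other two.

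In this work we treat the realizations that this criterion leaves out. The three lattices turn out to behave differently:

| Lattice | Equal coefficients | Some power trapped forever, any $\chi$ | Weak $\chi$, every realization |
|---|---|---|---|
| Lieb | $1/8$ | $\ge 1/2+13/512$ | trapped until $\chi^{-3+\epsilon}$ |
| Stub | $1/4$ | $\ge 5/9$ | trapped until $c\chi^{-2}\ln(1/\chi)$ |
| Diamond | $1/2$ | $\ge 1/2$, by [1] | explicit spreading law |

We use several known ideas. Compact states occur in percolation models [10], and states that avoid an interaction are unaffected by it [11]. The radiative decay below is an instance of the nonlinear Fermi golden rule [12], and our estimates use smoothing and duality arguments [13].

## II. The model

With the coupling set to one, the DNLS equation is

$$i\dot C+HC+\chi F(C)=0,\qquad F(C)_x=g_x|C_x|^2C_x. \tag{1}$$

Here $H$ is the adjacency operator, $\chi>0$, and $\|C\|_2=1$. The Kerr coefficient at site $x$ is $\chi_x=\chi g_x$, and a *profile* is any real sequence with $|g_x|\le1$. In *binary disorder*, the $g_x$ are independent and equal 0 or 1 with probability 1/2.

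The lattices are infinite.

- **Lieb:** hubs at the points of $\mathbb Z^2$, and a link site on each bond. After sign changes of the amplitudes, which leave $F$ invariant, the dispersive bands are $\pm\omega(k)$ with $\omega^2=4-2\cos k_1-2\cos k_2$.
- **Stub:** a chain of hubs separated by link sites, with a pendant site on each hub. The dispersive bands are $\pm\sqrt{3+2\cos k}$.
- **Diamond:** a chain of hubs separated by pairs of sites. The hubs and the symmetric combinations of the pairs form a uniform chain with band $\sqrt8\cos q$.

In each case the flat band is $\ker H$. The fundamental mode has amplitudes $\pm m^{-1/2}$ on $m=4,3,2$ sites, respectively.

We measure spreading by the participation ratio $R=1/\sum_x|C_x|^4$. Equation (1) conserves the norm and the energy $\langle C,HC\rangle+\chi W/2$, where

$$W=\sum_x g_x|C_x|^4,\qquad R\le 1/|W|. \tag{2}$$

We write $\langle t\rangle=1+|t|$ and $L=\ln(1/\chi)$. Constants implicit in $\lesssim$ and $O(\cdot)$ do not depend on $\chi$, the profile or the initial state.

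## III. Arbitrary nonlinearity

**Theorem 1.** *Take binary disorder and any $\chi$, and start from a fundamental mode. With probability at least $5/9$ on the stub lattice, and at least $1/2+13/512$ on the Lieb lattice, a fixed finite set of sites retains a positive fraction of the power for all time. In particular, $\sup_tR(t)<\infty$.*

*Proof.* Suppose that $h\in\ker H$ has finite support, consisting of sites with $g_x=0$. By Eq. (1), $\langle h,C(t)\rangle$ is constant. The support of $h$ therefore always holds power at least $|\langle h,C(0)\rangle|^2/\|h\|_2^2$. We need such an $h$ with nonzero overlap.

Let $e_y$ be the fundamental modes, with entries $\pm1$ and signs chosen so that adjacent modes cancel on their common site. The initial state is proportional to $e_0$. Form a graph whose vertices are the labels $y$, with one bond for each non-hub site, joining the two modes that contain it. A link site of the stub lattice belongs to just one mode, and joins it to an extra vertex $\infty$. Call a bond open if $g=1$ there.

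Almost surely, every open cluster $\mathcal K$ that avoids $\infty$ is finite. For the Lieb lattice this is Harris's theorem that bond percolation on $\mathbb Z^2$ at $p=1/2$ has no infinite cluster [14]. The vector $h=\sum_{y\in\mathcal K}e_y$ is supported on the bonds leaving $\mathcal K$, which are closed. If $0\in\mathcal K$, then $\langle h,e_0\rangle$ is the number of neighbors of 0 outside $\mathcal K$. Otherwise it is minus the number of neighbors inside.

Let $X$ count the neighbors of 0 that are not connected to 0. If $X\ge1$, the cluster of 0 or that of such a neighbor avoids $\infty$ and gives a nonzero overlap. If all $m$ bonds at 0 are open, then $X=0$, but $C(0)e^{i\chi t/m}$ is an exact solution. The trapping probability is thus at least $\Pr(X\ge1)+2^{-m}$.

*Stub lattice.* The probability $q$ that vertex 1 reaches $\infty$ without using vertex 0 satisfies $q=1/2+q/4$, so $q=2/3$. The two sides of 0 are independent. A neighbor $\pm1$ has both a closed bond to 0 and no such route with probability $1/6$.

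If the link bond at 0 is open, then $X=0$ with probability $(5/6)^2$. If it is closed, at least one side must also connect 0 to $\infty$, which gives $(5/6)^2-(1/2)^2$. Hence $\Pr(X=0)=41/72$, and $31/72+1/8=5/9$.

*Lieb lattice.* Remove one bond. Since all primal and dual clusters are finite, exactly one of two events occurs: its ends are connected, or the ends of its dual bond are dually connected. By self-duality each has probability 1/2. A given neighbor is therefore disconnected from 0 with probability 1/4, and $\mathbb EX=1$.

Now partition the four neighbors by connectivity in $\mathbb Z^2\setminus\{0\}$. Given the partition, a block of size $s$ is disconnected from 0 with probability $2^{-s}$, independently of the other blocks. This gives the following conditional values.

| Block sizes | 4 | 2,2 | 1,1,1,1 | 3,1 | 2,1,1 |
|---|---|---|---|---|---|
| $\Pr(X\ge1)$ | 1/16 | 7/16 | 15/16 | 9/16 | 13/16 |
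| $\mathbb EX$ | 1/4 | 1 | 2 | 7/8 | 3/2 |

Averaging over the partition,

$$\Pr(X\ge1)+\tfrac1{16}=\tfrac12\,\mathbb EX+\tfrac3{16}\Pr(3,1)+\tfrac18\Pr(2,1,1).$$

One of the last two types occurs if some neighbor has its three other bonds closed, while one of the two two-bond corner paths between the remaining neighbors is open. For a given neighbor this has probability $\frac18\cdot\frac7{16}$. For two neighbors at once it has probability $1/256$ if they are at right angles, and 0 if they are opposite. The union thus has probability at least $28/128-4/256=13/64$, which proves the bound. ∎

## IV. Weak nonlinearity

### A. The radiation field

From now on $C(0)\in\ker H$ and $\chi$ is sufficiently small. Let $P$ project on $\ker H$, and put $Q=1-P$, $u=PC$, $v=QC$ and $z=\dot v$. Then

$$\dot u=i\chi PF,\qquad z=iHv+i\chi QF,\qquad |W(t)-W(0)|=\tfrac2\chi|\langle v,Hv\rangle|. \tag{3}$$

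Define $S_0=F$ and $S_{n+1}=S_n'[iPF]$, where the prime is the real derivative with respect to $C$. Along a solution, $\dot S_n=\chi S_{n+1}+S_n'z$. Each $S_n$ is a finite sum of nested cubic products. Induction with $\|w_1w_2w_3\|_1\le\|w_1\|_2\|w_2\|_2\|w_3\|_\infty$ gives

$$\|S_n\|_1\lesssim1,\qquad \|S_n'z\|_1\lesssim\|z\|_\infty. \tag{4}$$

Fix a smooth even cutoff $0\le\beta\le1$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. For $\lambda\ge\chi$, set

$$B=\beta(H/\lambda)Q,\qquad M_n=(\lambda/H)^n(Q-B),\qquad \kappa=-i\chi/\lambda.$$

Write $v_l=Bv$ and $v_h=v-v_l$, and likewise for $z$. Note that $\|M_n\|\le1$ and $\|Hv_h\|_2\le\|z_h\|_2+\chi$.

Differentiating Eq. (3) gives $\dot z=iHz+i\chi Q(\chi S_1+S_0'z)$, with $z(0)=i\chi QS_0(0)$. Apply Duhamel's formula and integrate the term containing $S_1$ by parts in time, $N$ times. The result is exact:

$$\begin{aligned}
z_h(t)={}&i\chi\sum_{n=0}^N\kappa^n\Big[e^{itH}M_nS_n(0)+\int_0^te^{i(t-s)H}M_nS_n'z\,ds\Big]\\
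&-i\chi\sum_{n=1}^N\kappa^nM_nS_n(t)+i\chi^2\kappa^N\int_0^te^{i(t-s)H}M_NS_{N+1}\,ds.
\end{aligned}\tag{5}$$

We call these the free, feedback, boundary and remainder terms, in that order.

We also use a standard duality estimate. If $M$ is a real function of $H$ and $\|e^{itH}M^2\|_{1\to\infty}\le k(t)$, then expanding the square and using Young's inequality gives, for $t\le T$,

$$\Big\|\int_0^te^{-isH}My(s)\,ds\Big\|_2^2\le\int_{-T}^Tk\,ds\;\int_0^T\|y\|_1^2\,ds. \tag{6}$$

Finally, *boxes of size $D$* will mean a partition of unity $\varphi_j(x)=\varphi(x/D-j)$ built from tent functions. Every combination $\Phi=\sum_j\pm\varphi_j$ is bounded by 1 and has Lipschitz constant $O(1/D)$.

### B. Selftrapping on the Lieb lattice

**Theorem 2.** *(a) Fix $0<\epsilon<1$. For every profile and every normalized flat band initial state,*

$$\|v(t)\|_2+|W(t)-W(0)|\lesssim\chi^{\epsilon/4}\qquad\text{for }0\le t\le\chi^{-3+\epsilon}.$$

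*(b) The exponent 3 is sharp. Fix $\tau>0$ and take $\chi$ small. Almost every binary realization has a normalized flat band state with $W(0)\ge1/4$ for which $R(t)>\tau^{1/4}/5$ at some $t\le\tau\chi^{-3}$.*

In binary disorder, a fundamental mode with no nonlinear site is static. Any other has $W(0)\ge1/16$. By (a) and Eq. (2), $R(t)\le16+o(1)$ throughout this window, in all realizations.

**Linear estimates.** We use Schultz's bound for the wave equation on $\mathbb Z^2$: the kernel of $\sin(t\omega)/\omega$ is $O(\langle t\rangle^{-2/3})$, uniformly in space [15]. It implies

$$\|e^{itH}\alpha(H)Q\|_{1\to\infty}\lesssim\langle t\rangle^{-2/3} \tag{7}$$

whenever $|\alpha^{(j)}(E)|\lesssim|E|^{-j}$ for all $j$. This includes $M_n$ and $M_n^2$, uniformly in $\lambda$.

To see this, decompose each band into dyadic shells $\omega\sim\mu$. The product of the Bloch projector, $\alpha$ and the shell cutoff is smooth on the scale $\mu$, so its kernel is bounded in $\ell^1$. Choose a Schwartz function $\zeta$ such that $\int\zeta(s)e^{isE}ds$ vanishes for $E\le0$ and equals $2iE$ on the rescaled shell. On the shell,

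$$e^{it\omega}=\mu^2\int\zeta(\mu s)\frac{\sin((t+s)\omega)}{\omega}\,ds.$$

Each shell therefore contributes $O(\mu\langle t\rangle^{-2/3})$, and summation gives Eq. (7).

Next, for small $\lambda$ and $|t|\le\lambda^{-3}$, the kernel of $e^{itH}B^2$ satisfies

$$|K(t,x)|\lesssim\lambda^2\langle\lambda t\rangle^{-1/2}\big\langle\lambda(|t|-|x|)\big\rangle^{-3/2}. \tag{8}$$

Indeed, on a shell $\mu\lesssim\lambda$ we have $\omega=|k|+O(|k|^3)$ and $|t|\mu^3\lesssim1$. The factor $e^{\pm it(\omega-|k|)}$ can thus be absorbed into the amplitude. Put $\xi=|t|-|x|$. Stationary phase in the angle and integration by parts in the radius [16] bound the shell by

$$\mu^2\langle\mu x\rangle^{-1/2}\langle\mu\xi\rangle^{-3}\lesssim\lambda^{1/2}\langle\lambda t\rangle^{-1/2}\,\mu^{3/2}\langle\mu\xi\rangle^{-2}.$$

Summing over $\mu$ gives Eq. (8).

Lastly, the Cauchy–Schwarz inequality in $k$, applied separately to $\omega\le2\lambda$ and $\omega\ge\lambda$, gives

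$$\|Qw\|_\infty\lesssim\lambda\|w\|_2+L^{1/2}\|H(Q-B)w\|_2. \tag{9}$$

*Proof of (a).* Set $\eta=\epsilon/4$, $\lambda=\chi^{1-\eta}$ and $T=\chi^{-3+4\eta}$, so that $\lambda^{-2}\le T\le\lambda^{-3}$. Choose $N\ge4/\eta$.

*Step 1: high frequencies.* Let $Y^2=\int_0^T\|z\|_\infty^2dt$. Equation (3) gives $\|z_l\|_2\lesssim\lambda$ and hence $\|z_l\|_\infty\lesssim\lambda^2$. So $z_l$ contributes $O(\lambda^2T^{1/2})=O(\chi^{1/2})$ to $Y$. By Eqs. (4) and (7), the terms of Eq. (5) contribute as follows.

- The free terms give $O(\chi)$, since $\langle t\rangle^{-2/3}$ is square integrable.
- The feedback terms give $O(\chi T^{1/3}Y)=o(1)Y$, by Young's inequality.
- The boundary terms give $O(\chi^2T^{1/2})$, since $\|M_n\|_{1\to\infty}\lesssim\int(\lambda/\omega)\,dk\lesssim\lambda$ for $n\ge1$.
- The remainder is $O(\chi^6T)=O(\chi^3)$ in $\ell^2$, and is negligible.

Hence $Y\lesssim\chi^{1/2}$. Equations (5) and (6) now give $\|z_h\|_2\lesssim\chi+\chi T^{1/6}Y\lesssim\chi$. Using Eq. (9), we obtain

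$$\|Hv_h\|_2\lesssim\chi,\qquad\|v_h\|_2\lesssim\chi^\eta,\qquad\|v\|_\infty\lesssim\lambda. \tag{10}$$

*Step 2: the flat band power moves slowly.* Take boxes of size $1/\lambda$, with powers $w_j=\langle u,\varphi_ju\rangle$. Let $\Phi=\sum_j\pm\varphi_j$. We have $P\Phi u=\Phi C-\Phi v-Q\Phi u$ and $\mathrm{Re}\langle\Phi C,iF\rangle=0$, so

$$\Big|\frac d{dt}\langle u,\Phi u\rangle\Big|\le2\chi\big(\|v\|_\infty+\|Q\Phi u\|_\infty\big).$$

Since $Hu=0$, we have $\|H\Phi u\|_2=\|[H,\Phi]u\|_2\lesssim\lambda$. Equation (9) then gives $\|Q\Phi u\|_\infty\lesssim\lambda L^{1/2}$. Choosing the signs at each instant, we find $\sum_j|\dot w_j|\lesssim\chi\lambda L^{1/2}\lesssim\lambda^2$. On every time interval $I\subset[0,T]$ of length at most $\lambda^{-2}$, therefore,

$$\sum_j\sup_I w_j\lesssim1. \tag{11}$$

*Step 3: low frequencies.* We have $v_l=i\chi\int_0^te^{i(t-s)H}BF\,ds$. Split $F=F_1+F_2$, where $F_1$ is the restriction to sites with $|u|\ge|v|$. Then $|F_1|\le8|u|^2$ and $\|F_2\|_1\le8\|v\|_\infty\lesssim\lambda$. By Eqs. (6) and (8), the part of $v_l$ due to $F_2$ has squared norm $O(\chi^2\lambda^{7/2}T^{3/2})=O(\chi^2/\lambda)$.

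The part due to $F_1$ has squared norm at most a constant times

$$\chi^2\iint\sum_{x,x'}|u_x(s)|^2\,|K(s-s',x-x')|\,|u_{x'}(s')|^2\,ds\,ds'.$$

Cut time into intervals $I_p$ of length $\lambda^{-2}$. The right side of Eq. (8) changes by only a bounded factor as $x$ and $x'$ range over two fixed boxes. Its integral over $I_p\times I_q$ is $O(\lambda^{-1})$ for $|p-q|\le1$. Otherwise it is $O\big(\lambda^{-1}(\lambda/|p-q|)^{1/2}\big)$.

Sum over boxes using Eq. (11). The sum over $q$ is then $O(\lambda^{-1})$, because $\lambda^{1/2}(\lambda^2T)^{1/2}\le1$. There are $O(\lambda^2T)$ values of $p$, so

$$\|v_l\|_2^2\lesssim\chi^2\lambda T=\chi^{3\eta}.$$

Together with Eq. (10), this gives $\|v\|_2\lesssim\chi^\eta$ and

$$|\langle v,Hv\rangle|\lesssim\lambda\|v_l\|_2^2+\lambda^{-1}\|Hv_h\|_2^2\lesssim\chi^{1+\eta}.$$

Equation (3) completes the proof. ∎

*Proof of (b).* Put $T=\tau\chi^{-3}$, and let constants depend on $\tau$. First suppose that $g=1$ at one link site $o$ and $g=0$ elsewhere.

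The symmetry between the two lattice directions shows that $Q\delta_o$ has spectral density $\sigma(E)=\frac12|E|\,n(E^2)$ and total weight 1/2. Here $n$ is the square-lattice density of states on $(0,8)$. It is at least $1/4\pi$, and is monotone on each side of a logarithmic singularity at 4. Consequently

$$\sigma(E)\ge(E-E^2)/8\pi\qquad\text{for all real }E. \tag{12}$$

Let $k(t)=\int e^{itE}\sigma\,dE$ and $k_1(t)=\int_0^tk=\int\sin(tE)\,\sigma\,dE/E$. Both are $O(\ln(2+t)/\langle t\rangle)$, by integration by parts outside $1/t$-neighborhoods of the singularities.

Take $C(0)=\sqrt2P\delta_o$, so that $W(0)=1/4$. Put $a=C_o$ and $G=|a|^2a$. The vector $u$ stays proportional to $P\delta_o$, with $\|u\|_2=\sqrt2|u_o|$ and $\dot u_o=i\chi G/2$. Also,

$$v_o=i\chi\big[k_1G(0)+k_1*\dot G\big],\qquad \dot v_o=i\chi\big[kG(0)+k*\dot G\big].$$

We have $|\dot G|\le3(\chi/2+|\dot v_o|)$ and $\int_0^T|k|\lesssim L^2$. It follows that $|\dot G|\lesssim\chi$, and then that

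$$|v_o|+|\dot v_o|\lesssim\chi L/\langle t\rangle+\chi^2L^2. \tag{13}$$

The radiated power is $\|v(T)\|_2^2=\chi^2\int\sigma|\hat G|^2dE$, where $\hat G(E)=\int_0^Te^{-iEs}G\,ds$. Cutting $G$ off smoothly within unit distance of the endpoints changes $v(T)$ by $O(\chi)$. Equation (12) and Plancherel's theorem then give

$$1\ge\frac{\chi^2}4\int_0^T\mathrm{Im}(\bar G\dot G)\,dt-o(1)=\frac{\chi^3}8\int_0^T|a|^8dt-o(1).$$

The last step uses $\mathrm{Im}(\bar G\dot G)=\frac\chi2|a|^8+O(|\dot v_o|)$ and Eq. (13). Hence $|a|^8\le17/\tau$ at some $t\in[T/2,T]$.

At that time $\|u\|_\infty\le\sqrt2|a|+o(1)$. Moreover,

$$z=i\chi e^{itH}Q\delta_oG(0)+i\chi\int_0^te^{i(t-s)H}Q\delta_o\dot G\,ds,$$

so the argument of Eq. (6) gives $\|z\|_2^2\lesssim\chi^2(1+L^2\chi^2T)\lesssim\chi L^2$. By Eqs. (3) and (9) with $\lambda=\chi$, we get $\|v\|_\infty=o(1)$. Therefore

$$R\ge\|C\|_\infty^{-2}\ge\tfrac12(\tau/17)^{1/4}-o(1)>\tau^{1/4}/5.$$

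For fixed $\chi$, Gronwall's inequality and dominated convergence show that this strict inequality survives any change of the profile outside a large enough finite box. Almost every realization contains a translate of that finite pattern. ∎

### C. Selftrapping on the stub lattice

**Theorem 3.** *There is $c>0$ such that, for every profile and every normalized flat band initial state,*

$$\|v(t)\|_2\le\chi^{3/4},\qquad|W(t)-W(0)|\lesssim\chi^{1/2}\qquad\text{for }0\le t\le c\chi^{-2}L.$$

In particular, a fundamental mode has $R(t)\le9+o(1)$ in all binary realizations.

*Proof.* The dispersive bands have $|E|\ge1$. Take $\lambda=1/2$ and $N=1$, so that $B=0$ and $\|v\|_2\le\|z\|_2+\chi$. By continuity, we may assume $\|v\|_2\le\chi^{1/2}$ and show that this bound improves.

Work on an interval $I=[t_0,t_0+T_0]$, where $T_0=b\chi^{-2}$ and $b$ is a small constant. Take boxes of size $D=\chi^{1/2}T_0$, with powers $w_j=\langle C,\varphi_jC\rangle$. Every bond ends at a hub, and $u$ vanishes on the hubs. Thus

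$$\Big|\frac d{dt}\langle C,\Phi C\rangle\Big|=|\langle C,[H,\Phi]C\rangle|\lesssim\|v\|_2/D,$$

and Eq. (11) holds on $I$.

The second derivative of $\sqrt{3+2\cos k}$ vanishes only where $\cos^2k+3\cos k+1=0$. These two zeros are simple. Let $c_0$ be the group speed there. The kernel of $e^{itH}Q$ obeys

$$|K(t,x)|\lesssim\min\Big\{|t|^{-1/3},\ |t|^{-1/2}+|t|^{-1/4}\big||x|-c_0|t|\big|^{-1/4}\Big\}.$$

The first bound is van der Corput's third-derivative estimate [16]. For the second, put $\xi=\min\{1,||x/t|-c_0|\}$. Use the first-derivative estimate within a small multiple of $\xi^{1/2}$ of the two zeros, and the second-derivative estimate elsewhere. When $\xi<|t|^{-2/3}$, the first bound already suffices.

Use the first bound when $c_0|t|$ is within $O(D)$ of the distance between two boxes, and the second otherwise. Uniformly in the pair of boxes,

$$\int_{-T_0}^{T_0}\sup|K|\,dt\lesssim T_0^{1/2}+D^{2/3}\lesssim\Lambda:=b^{1/2}/\chi.$$

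By Young's inequality in time, Cauchy–Schwarz over boxes and Eq. (11), the kernel $|C_x(t)|\,|K(t-s,x-x')|\,|C_{x'}(s)|$ has norm $O(\Lambda)$ on $L^2(I;\ell^2)$. By duality, the map $w\mapsto|C(t)|e^{itH}Qw$ from $\ell^2$ to $L^2(I;\ell^2)$ has norm $O(\Lambda^{1/2})$.

Restart Eq. (5) at $t_0$, so that its first free term is $e^{i(t-t_0)H}z(t_0)$. Put

$$Z_0=\|z(t_0)\|_2,\qquad Z=\sup_I\|z\|_2,\qquad Y=\big\|\,|C|z\,\big\|_{L^2(I;\ell^2)}.$$

The $n=0$ feedback has $|S_0'z|\le3|C|^2|z|$. The sources of the other two integrals total $O(\chi^2Z+\chi^3)$ in $\ell^2$. Hence

$$Y\lesssim\Lambda^{1/2}(Z_0+\chi+bZ)+\chi\Lambda Y,\qquad Z\lesssim Z_0+\chi+bZ+\chi\Lambda^{1/2}Y.$$

Since $\chi\Lambda=b^{1/2}$, a small fixed $b$ gives $Z\le A(Z_0+\chi)$, with a constant $A\ge1$. Starting from $\|z(0)\|_2\le\chi$, iteration gives $\|z\|_2\le(2A)^{1+cL/b}\chi$. For small $c$, this yields $\|v\|_2\le\chi^{3/4}$. The bound on $W$ follows from Eq. (3). ∎

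### D. Dynamics on the diamond lattice

**Theorem 4.** *Start from the fundamental mode on a pair of sites $a,b$. There is $c>0$ such that, for every profile and $0\le t\le c\chi^{-2}L$,*

$$R(t)=\Big[2+\frac{(\chi_a-\chi_b)^2}{4\sqrt2}\,t\Big]\big(1+O(\chi^{1/6})\big). \tag{14}$$

*The power remaining in the initial mode is $\big[1+(\chi_a-\chi_b)^2t/(8\sqrt2)\big]^{-1/2}+O(\chi^{1/6})$.*

To this accuracy, the coefficients on all other sites play no role.

*Proof.* Let $\phi_\pm=(\delta_a\pm\delta_b)/\sqrt2$, $f=\langle\phi_-,C\rangle$ and $r=C-f\phi_-$. Set

$$T=c\chi^{-2}L,\qquad\lambda=\chi^{3/4},\qquad N=6,\qquad\rho=\chi^{3/5}.$$

We write $\preceq$ for a bound up to a factor $O(\chi^{-\delta})$, where $\delta$ can be made arbitrarily small by reducing $c$. By continuity, we may assume $\|r\|_\infty\le\rho$ and show that this bound improves.

The part of $F$ on $a,b$ has dispersive component $G\phi_+$, where

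$$G=G_0+O(\rho),\qquad G_0=d|f|^2f,\qquad d=(g_a-g_b)/4.$$

The rest of $F$ is at most $\rho^3$ in $\ell^\infty$ and $\rho^2$ in $\ell^2$.

*Step 1: low frequencies.* The band is linear near $E=0$ up to cubic terms, and $T\le\lambda^{-3}$. Two integrations by parts in $q$ therefore bound the kernels of $e^{itH}B$ and $e^{itH}BH/\lambda$ by a constant times

$$\lambda\sum_\pm\big\langle\lambda(x\pm\sqrt8\,t)\big\rangle^{-2}.$$

This has a bounded integral in $t$ and a bounded sum in $x$. Use the former for $G$ and the latter for the rest of $F$. Since $P$ acts within each pair, we obtain

$$\|u-f\phi_-\|_\infty+\|v_l\|_\infty+\lambda^{-1}\|Hv_l\|_\infty\lesssim\chi+\chi T\rho^3\preceq\chi^{4/5}. \tag{15}$$

Equation (3) then gives $\|z_l\|_\infty\preceq\lambda\chi^{4/5}\le\chi^{3/2}$. We also have $\|u-f\phi_-\|_2\le\chi T\rho^2\preceq\chi^{1/5}$.

*Step 2: high frequencies.* Put $p=\langle\phi_+,z\rangle$, $Y=\|p\|_{L^2[0,T]}$ and $Z=\sup\|z_h\|_2$. The maps $S_n$ act separately on each pair and each hub. So $S_n'z$ is $O(|p|)$ on $a,b$, and its remaining part has $\ell^2$ norm $O(\rho^2Z+\rho\|z_l\|_\infty)$.

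The spectral density of $\phi_+$ is $1/(\pi\sqrt{8-E^2})$. The symbols of $M=M_n$ and $M=M_n^2$ have uniformly bounded variation. Hence $\langle\phi_+,e^{itH}M\phi_+\rangle=O(\langle t\rangle^{-1/2})$. As in Eq. (6), the map $y\mapsto\int e^{-isH}M_n\phi_+y\,ds$ from $L^2[0,T]$ to $\ell^2$ and its adjoint have norm $O(T^{1/4})\preceq\chi^{-1/2}$.

Equation (5) now gives

$$|p(t)|\lesssim y_0(t)+\chi\int_0^t\langle t-s\rangle^{-1/2}|p(s)|\,ds,\qquad\|y_0\|_{L^2}\preceq\chi^{1/2}+\chi^{-3/10}Z.$$

Here $y_0$ collects the other contributions:

- The free terms, the remainder and $z_l$ each give $\preceq\chi^{1/2}$.
- The boundary terms give $\preceq\chi$, since $\|M_n\|_{1\to\infty}\lesssim\lambda L$ for $n\ge1$.
- Feedback from the other sites gives $\preceq T^{1/4}\chi T(\rho^2Z+\rho\chi^{3/2})$.

Multiply by $e^{-A\chi^2t}$ with a large constant $A$. Young's inequality then absorbs the integral, so $Y\lesssim e^{A\chi^2T}\|y_0\|_{L^2}\preceq\|y_0\|_{L^2}$. Taking the $\ell^2$ norm of Eq. (5),

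$$Z\preceq\chi+\chi^{1/2}Y+\chi^{1/5}Z\preceq\chi+\chi^{1/5}Z.$$

Thus $Z\preceq\chi$, and

$$\|v_h\|_2\preceq\chi^{1/4},\qquad\|v_h\|_\infty\lesssim\lambda^{-1/2}\|Hv_h\|_2\preceq\chi^{5/8}.$$

Since $5/8>3/5$, this and Eq. (15) improve the assumed bound on $r$.

*Step 3: power balance.* Let $\mathcal N=|f|^2$. The preceding bounds give $1-\mathcal N=\|v_l\|_2^2+O(\chi^{1/4-\delta})$. Replacing the source of $v_l$ by $G_0\phi_+$ changes $v_l$ in $\ell^2$ by $O(\chi T\rho^2+\chi T^{1/2}\rho)\preceq\chi^{1/5}$. With $\hat G_0(E)=\int_0^te^{-iEs}G_0\,ds$, it follows that

$$1-\mathcal N(t)=\chi^2\int\frac{\beta(E/\lambda)^2}{\pi\sqrt{8-E^2}}\,|\hat G_0(E)|^2dE+O(\chi^{1/5-\delta}).$$

Since $|\dot G_0|\lesssim\chi$, integration by parts and Plancherel's theorem give

$$\chi^2\int_{|E|>\lambda}|\hat G_0|^2dE\lesssim\chi^2(\lambda^{-1}+\lambda^{-2}\chi^2T)\preceq\chi^{1/2}.$$

We may therefore replace the weight by its value at $E=0$, and obtain

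$$\mathcal N(t)=1-\frac{\chi^2d^2}{\sqrt2}\int_0^t\mathcal N^3ds+O(\chi^{1/5-\delta}).$$

Without the error term, the solution is $\mathcal N_0=(1+\sqrt2\chi^2d^2t)^{-1/2}$. The difference $\Delta=\mathcal N-\mathcal N_0$ obeys $\Delta+\int_0^t\gamma\Delta\,ds=O(\chi^{1/5-\delta})$ with some $\gamma(s)\ge0$. Variation of constants gives $\Delta=O(\chi^{1/5-\delta})$.

Finally, $\sum_x|C_x|^4=\mathcal N^2/2+O(\rho)$ and $\mathcal N_0\gtrsim L^{-1/2}$. Equation (14) follows. ∎

## V. Conclusions

Equal Kerr coefficients are sufficient for selftrapping of a flat band mode, but they are not necessary. On the stub and Lieb lattices, conserved overlaps on the boundaries of percolation clusters hold part of the excitation forever in more than half of all realizations, at any nonlinearity.

At weak nonlinearity, the position of the flat band matters. On the diamond lattice it crosses a dispersive band, and a mode with unequal coefficients dissolves on the time scale $\chi^{-2}$ according to Eq. (14). On the stub lattice, every realization is still trapped at those times. On the Lieb lattice, the density of dispersive states vanishes at the flat band energy, and the guaranteed lifetime rises to $\chi^{-3+o(1)}$.

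These results have limits. The probabilities in Theorem 1 are lower bounds, and the trapped fraction depends on the realization. Theorems 2–4 cover finite time windows, and a bounded participation ratio does not exclude a slow drift of the packet. We have not shown that the stub time scale is sharp.
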